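\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\La}{\Lambda}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{\bf\Large Large Nontrivial Self-Annihilating Subspaces of an Exterior Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be an $n$-dimensional vector space over a field of characteristic
other than two, and let $n>2k\ge6$. A subspace $L\subseteq\La^kV$ is
self-annihilating if $L\wedge L=0$. Bulavka, Gandini and Woodroofe showed
that such a subspace obeys the Hilton--Milner bound unless its members have
a common linear factor. We determine all cases of equality. The extremal
subspace is unique up to a change of basis when $k$ is even, while for odd
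$k$ there are further extremal subspaces that are monomial in no basis.
More generally, we extend Frankl's degree theorem to the exterior algebra
and find its equality cases. For $k\ge4$ we also determine the second
largest maximal nontrivial subspaces. Their dimension exceeds the
Han--Kohayakawa bound for set systems exactly when $k\ge5$ and $n\le3k-3$.
The proof degenerates $L$ to a monomial subspace one variable at a time and
reverses each step using the connectivity of disjointness graphs.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$. Binomial coefficients
with a negative lower index are zero. Let $V$ be a vector space of dimension
$n$ over a field of characteristic other than two, and put $\La^j=\La^jV$.
The exterior product is denoted by juxtaposition, and the product of two
subspaces is the span of the products of their members. A form is
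\emph{decomposable} if it is a product of vectors.

A subspace $L\subseteq\La^k$ is \emph{self-annihilating} if $LL=0$. For a
nonzero vector $v$, put
\[
d_L(v)=\dim vL,\qquad \gamma(L)=\min_{v\ne0}d_L(v).
\]
Thus $d_L(v)$ is the codimension in $L$ of the forms divisible by $v$. We
call $\gamma(L)$ the \emph{diversity} of $L$, and we call $L$
\emph{nontrivial} if $\gamma(L)\ge1$.

Given a basis $e_1,\ldots,e_n$, let $e_F$ be the product of the $e_i$ with
$i\in F$, in increasing order. A family $\mathcal F\subseteq\binom{[n]}k$ is
intersecting precisely when the \emph{monomial} subspace
$\spn{e_F:F\in\mathcal F}$ is self-annihilating. Scott and Wilmer \cite{SW}
and Woodroofe \cite{W} extended the Erd\H{o}s--Ko--Rado bound \cite{EKR} to
all self-annihilating subspaces: $\dim L\le\binom{n-1}{k-1}$ for $n\ge2k$.
They asked whether the uniqueness of the extremal family and the
Hilton--Milner theorem \cite{HM} extend as well. The obstacle is that the
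passage from $L$ to its initial monomials can turn a nontrivial subspace
into a trivial family. Ivanov and K\"ose \cite{IK} dealt with $k=2$, and the
general bound is the following.

\begin{thm}[Bulavka--Gandini--Woodroofe \cite{BGW}]\label{thm:BGW}
If $n\ge2k$ and $L\subseteq\La^k$ is nontrivial and self-annihilating, then
\[
\dim L\le\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1.
\]
\end{thm}

This theorem does not say which subspaces attain the bound, or what lies
below it. For set systems both questions have classical answers. For
$2\le u\le k$, let $\mathcal H_u$ consist of the $k$-sets that contain
$[2,u+1]$, together with those that contain $1$ and meet $[2,u+1]$. Put
\[
\gamma_u=\binom{n-u-1}{k-u},\qquad
h_u=|\mathcal H_u|=\binom{n-1}{k-1}-\binom{n-u-1}{k-1}+\gamma_u .
\]
The Hilton--Milner family is $\mathcal H_k$. For $n>2k\ge6$ we have
$h_2=h_3<h_4<\cdots<h_k$, and
\begin{equation}\label{eq:numbers}
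h_3=\binom{n-2}{k-2}+2\gamma_2,\qquad
\gamma_2-\gamma_3=\binom{n-4}{k-2}>\gamma_3 .
\end{equation}

\begin{thm}[Frankl \cite{F}]\label{thm:Frankl}
Let $n>2k$ and $3\le u\le k$. If $\mathcal F\subseteq\binom{[n]}k$ is
intersecting and has maximum degree at most $h_u-\gamma_u$, then
$|\mathcal F|\le h_u$. In case of equality, $\mathcal F$ is isomorphic to
$\mathcal H_u$, or $u=3$ and $\mathcal F$ is isomorphic to $\mathcal H_2$.
\end{thm}

Kupavskii and Zakharov \cite{KZ} proved a version of this theorem in terms
of diversity. Han and Kohayakawa \cite{HK} showed that, for $k\ge4$ and
$n>2k$, an intersecting family lying neither in a star nor in a copy of
$\mathcal H_k$ has at most
\[
g(n,k)=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}-\binom{n-k-2}{k-2}+2
\]
members.

We solve the corresponding problems in the exterior algebra for every
$n>2k$. Frankl's bound survives, but the uniqueness of the Hilton--Milner
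family and the Han--Kohayakawa bound do not.

\subsection{The largest dimension and equality cases}

All our constructions have a common shape. For $v\ne0$ and a
self-annihilating subspace $B\subseteq\La^k$, define
\[
L(v,B)=B+\{z\in v\La^{k-1}:zB=0\}.
\]
This subspace is self-annihilating, and $vL(v,B)=vB$.

For $2\le u\le k$, a subspace has \emph{type $H_u$} if it equals
$L(v,\varphi\La^{k-u})$, where $\varphi\in\La^u$, $\varphi^2=0$, and
$v\varphi$ is nonzero and decomposable. In a suitable basis it is
\begin{equation}\label{eq:normal}
(e_2e_3\cdots e_{u+1}+e_1\eta)\La^{k-u}
+e_1\spn{e_2,\ldots,e_{u+1}}\La^{k-2},
\qquad \eta\in\La^{u-1}\spn{e_{u+2},\ldots,e_n}.
\end{equation}
Its dimension is $h_u$. If $u$ is even, the condition $\varphi^2=0$ forces
$\eta=0$, and we get the monomial subspace of $\mathcal H_u$. In particular,
the subspaces of type $H_2$ are the products $(\La^2U)\La^{k-2}$ with
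$\dim U=3$. If $u$ is odd, then $\eta$ is arbitrary.

\begin{thm}[Dimension and diversity]\label{thm:main}
Let $n>2k$ and $3\le u\le k$. If $L\subseteq\La^k$ is self-annihilating and
$\gamma(L)\ge\gamma_u$, then
\[
\dim L\le h_u .
\]
Equality holds if and only if $L$ has type $H_u$, or $u=3$ and $L$ has type
$H_2$.
\end{thm}

The same conclusion holds if $\dim(L\cap v\La^{k-1})\le h_u-\gamma_u$ for
all $v$, since this and $\dim L\ge h_u$ give $\gamma(L)\ge\gamma_u$. As
$\gamma_k=1$, the case $u=k$ settles the equality problem for
Theorem~\ref{thm:BGW}.

\begin{cor}\label{cor:HM}
For $n>2k\ge6$, equality holds in Theorem~\ref{thm:BGW} if and only if $L$
has type $H_k$, or $k=3$ and $L$ has type $H_2$.
\end{cor}

So the extremal subspace is unique up to a change of basis when $k$ is even.
When $u=k$ is odd and $\eta\ne0$, the subspace \eqref{eq:normal} is monomial
in no basis. Indeed, a decomposable member not divisible by $e_1$ would lie
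in $\La^k\spn{e_1,\ldots,e_{k+1}}$, and the term $e_1\eta$ prevents this.

\subsection{The second largest dimension}

Let $k\ge4$. Two constructions compete at the next level.

A subspace has \emph{type $J$} if it equals $L(v,B)$, where $B$ is
self-annihilating of dimension two and
\[
vB=v\alpha\spn{y_1,y_2}.
\]
Here $\alpha\in\La^{k-1}$ is decomposable, and $y_1,y_2$ are vectors with
$v\alpha y_1y_2\ne0$. Its dimension is $g(n,k)$. The choice
$B=\alpha\spn{y_1,y_2}$ gives the family of Han and Kohayakawa.

For $r\ge2$, a subspace has \emph{type $S_r$} if it equals
$L(v,\spn\varphi)$, where $\varphi\in\La^k$, $\varphi^2=0$ and
\[
v\varphi=v\alpha(y_1y_2+y_3y_4+\cdots+y_{2r-1}y_{2r}).
\]
Here $\alpha\in\La^{k-2}$ is decomposable, and the $y_i$ are vectors with
$v\alpha y_1\cdots y_{2r}\ne0$. One may take
$\varphi=\alpha(y_1y_2+\cdots+y_{2r-1}y_{2r})$. By Lemma~\ref{lem:single}
below, the dimension for $r=2$ is
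\[
s(n,k)=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}-2\binom{n-k-3}{k-2}+1 .
\]

\begin{thm}[Second largest dimension]\label{thm:second}
Let $n>2k$ and $k\ge4$. Suppose that $L\subseteq\La^k$ is nontrivial and
self-annihilating, and lies in no subspace of type $H_k$. Then
\[
\dim L\le\max\{g(n,k),s(n,k)\}.
\]
The subspaces attaining this bound are exactly the following:
\begin{enumerate}
\item[\rm(i)] those of type $J$, if $k=4$ or $n\ge3k-2$;
\item[\rm(ii)] those of type $S_2$, if $n\le3k-3$;
\item[\rm(iii)] those of type $S_r$ with $r\ge3$, if $n=2k+1$;
\item[\rm(iv)] those of types $H_2$ and $H_3$, if $k=4$.
\end{enumerate}
\end{thm}

To compare the two terms, note that
\begin{equation}\label{eq:compare}
s(n,k)-g(n,k)=\frac{3k-2-n}{k-2}\binom{n-k-3}{k-3}-1 .
\end{equation}
This is negative for $n\ge3k-2$, zero for $(n,k)=(9,4)$, and positive for
$k\ge5$ and $2k<n\le3k-3$. For example, $g(11,5)=203$ and $s(11,5)=204$.

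\subsection{Proof strategy and organization}

The main step is to show that $\dim L\ge h_3$ forces $d_L(v)\le\gamma_2$ for
some vector $v$. We make $L$ monomial one variable at a time, using a limit
operation from \cite{BGW}. Theorem~\ref{thm:Frankl} supplies such a vector
for the final subspace, and we carry its existence back through the
sequence. As in \cite{BGW}, a vector found after one step gives only a plane
before it, so we must locate a suitable vector inside that plane.

For set systems, Zhang \cite{Z} controls the inverse of a shift by the
connectivity of a disjointness graph. We use this technique in two forms.
First, connectivity excludes a range of values of $d_L(v)$, by a count like
that in \cite{KZ}, and a single step cannot jump over this range. Second,
the preimages of a subspace under one step are the solutions of a linear
system, and in the extremal cases connectivity solves that system.

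Section~2 defines the operation. Section~3 contains the estimates for
annihilators. Section~4 solves the linear systems, and Section~5 produces
the vector $v$. Theorems~\ref{thm:main} and~\ref{thm:second} are deduced in
Section~6. From now on, $n>2k$ and $k\ge3$.

\section{Splitting a Subspace}

We shall often use two elementary facts about forms on a vector space $Y$.
A form annihilated by several independent vectors is divisible by their
product. Also,
\begin{equation}\label{eq:faithful}
x\La^jY\ne0\quad\text{whenever }0\ne x\in\La^iY\text{ and }i+j\le\dim Y .
\end{equation}

Let $V=Y\oplus\spn f$ with $f\ne0$, and let $L\subseteq\La^k$ be a subspace.
Its \emph{sections at $f$} are
\[
L_0=\{x\in\La^kY:x+fy\in L\text{ for some }y\in\La^{k-1}Y\},\qquad
L_1=\{y\in\La^{k-1}Y:fy\in L\}.
\]
There is a linear map $T\colon L_0\to\La^{k-1}Y$ such that
\[
L=\{x+fTx:x\in L_0\}\oplus fL_1,
\]
and its values may be taken in any prescribed complement of $L_1$.
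Expanding products shows that $L$ is self-annihilating if and only if
$L_0L_0=0$, $L_0L_1=0$ and
\begin{equation}\label{eq:T}
(Tx)x'+(-1)^k(Tx')x=0\qquad(x,x'\in L_0).
\end{equation}

The \emph{splitting of $L$ at $f$} is $L^f=L_0\oplus fL_1$. This is the
limit operation $M_i$ of \cite[Section 3]{BGW}. It preserves dimension and
self-annihilation.

When $f$ belongs to a given basis, we take $Y$ to be spanned by the other
basis vectors. Then $L^f$ is invariant under the projection that deletes the
monomials divisible by $f$, and later splittings at other basis vectors keep
this invariance. Splitting at every basis vector in turn therefore gives a
monomial subspace.

\begin{lem}\label{lem:split}
We have $d_{L^f}(f)=d_L(f)=\dim L_0$. For every nonzero $e\in Y$ and every
scalar $\lambda$,
\[
\dim efL\le d_{L^f}(e)\le d_{L^f}(e+\lambda f).
\]
\end{lem}

\begin{proof}
The first statement holds because $fL=fL^f=fL_0$. Next,
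$\dim efL=\dim eL_0$ and $d_{L^f}(e)=\dim eL_0+\dim eL_1$. Finally,
\[
(e+\lambda f)(x+fy)=ex+f(\lambda x-ey).
\]
So multiplication by $e+\lambda f$ on $L^f$ is block triangular, and its
rank is at least $\dim eL_0+\dim eL_1$.
\end{proof}

\section{Some Results on Annihilators}

\subsection{The Kruskal--Katona theorem and persistence}

Let $\dim Y=m+p$, and let $B\subseteq\La^mY$ be a subspace of dimension $b$.
For $0\le j\le p$, let $\nu_j(B)$ be the codimension of
$\{a\in\La^jY:aB=0\}$ in $\La^jY$. The perfect pairing into the top degree
gives $\nu_j(B)=\dim B\La^{p-j}Y$.

With $m$ and $p$ understood, let $\nu_j(b)$ count the $j$-subsets of $[m+p]$
that are disjoint from at least one of the first $b$ $m$-sets in
lexicographic order. If $b=\binom{a_p}p+\cdots+\binom{a_t}t$ with
$a_p>\cdots>a_t\ge t\ge1$, then
\[
\nu_j(b)=\sum_{i=t}^p\binom{a_i}{i-p+j}.
\]

We need the exterior form of the Kruskal--Katona theorem \cite{Kr,Ka} and
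the exterior Gotzmann persistence theorem. Applied to the ideal generated by
$B$, they read as follows.

\begin{thm}[Aramova--Herzog--Hibi \cite{AHH}]\label{thm:KK}
For $0\le j\le p$ we have $\nu_j(B)\ge\nu_j(b)$. If equality holds for
$j=p-1$, then it holds for all $j$.
\end{thm}

\subsection{Numerical estimates}

The \emph{disjointness graph} $D(N;i,j)$ is the bipartite graph between the
$i$-subsets and the $j$-subsets of an $N$-set, with disjoint sets adjacent.
It is regular on each side. If $N>2j$, then $D(N;j,j)$ is connected, because
two $j$-sets differing in one element have a common neighbor. Write
$\Gamma(\mathcal R)$ for the neighborhood of a family $\mathcal R$ of
$i$-sets.

Take $m=k$ and $p=n-k-1$, and put
\[
\Phi(b)=b+\binom{n-1}{k-1}-\nu_{k-1}(b).
\]
Then $\Phi(\gamma_u)=h_u$. If $L$ is self-annihilating and $L_0,L_1$ are its
sections at $v$, then $L_0L_1=0$, and so
\begin{equation}\label{eq:Phi}
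\dim L\le d_L(v)+\binom{n-1}{k-1}-\nu_{k-1}(L_0)\le\Phi(d_L(v)).
\end{equation}
The first inequality is an equality for every subspace $L(v,B)$.

\begin{lem}\label{lem:Phi}
\begin{enumerate}
\item[\rm(i)] If $\gamma_3<b\le\gamma_2+\gamma_3$ and $b\ne\gamma_2$, then
$\Phi(b)<h_3$.
\item[\rm(ii)] If $4\le u\le k$ and $\gamma_u<b\le\gamma_3$, then
$\Phi(b)<h_u$.
\item[\rm(iii)] If $k\ge4$ and $3\le b\le\gamma_3$, then
$\Phi(b)\le\Phi(2)=g(n,k)$, with equality exactly when $k=4$ and
$b=\gamma_3$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $2\le t\le k-1$ and $\gamma_{t+1}<b\le\gamma_t$. The first $b$
$k$-subsets of $[n-1]$ are those containing $[t+1]$, together with sets
$[t]\cup R$, where $R$ runs over a nonempty family
$\mathcal R\subseteq\binom{[t+2,n-1]}{k-t}$. The additional $(k-1)$-sets
counted by $\nu_{k-1}(b)$ are the sets $\{t+1\}\cup R'$ with
$R'\in\Gamma(\mathcal R)$ in $D(n-t-2;k-t,k-2)$. Thus
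\[
\Phi(b)=h_{t+1}+|\mathcal R|-|\Gamma(\mathcal R)|.
\]
For $t\ge3$ the second side of the graph is strictly larger than the first,
so regularity gives $|\Gamma(\mathcal R)|>|\mathcal R|$. This proves (ii).
For $t=2$ the graph is regular and connected, so the same strict inequality
holds unless $\mathcal R$ is a whole side, that is, unless $b=\gamma_2$.

If $\gamma_2<b\le\gamma_2+\gamma_3$, the first $b$ sets are those containing
$\{1,2\}$ and some sets $\{1,3\}\cup R$ with $R\subseteq[4,n-1]$. Now
$\Phi(b)=h_2+|\mathcal R|-|\Gamma(\mathcal R)|$ in $D(n-4;k-2,k-2)$, and
$\mathcal R$ is not a whole side by \eqref{eq:numbers}. This completes (i).

For $2\le b\le\gamma_{k-1}=n-k$, the first $b$ sets all contain $[k-1]$, and
\[
\Phi(b)=\binom{n-1}{k-1}-\binom{n-k}{k-1}+\psi(b),\qquad
\psi(b)=b+\binom{n-k-b}{k-1-b}.
\]
The difference $\psi(b)-\psi(b+1)=\binom{n-k-b-1}{k-1-b}-1$ is positive at
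$b=2$ and nonnegative for $b\le k-1$. For $b\ge k$ we have
\[
\psi(b)=b\le n-k\le2+\binom{n-k-2}{k-3}=\psi(2),
\]
with equality throughout exactly when $b=n-k$ and $k=4$. For $k\ge5$, the
values $b>\gamma_{k-1}$ are covered by (ii) with $u=k-1$.
\end{proof}

\begin{lem}\label{lem:outer}
Let $\dim W=n-2$, and let $A\subseteq\La^{k-2}W$ and $C\subseteq\La^kW$ be
subspaces with $AC=0$ and $\dim C\le\gamma_3$. Then
$\dim A+\dim C\le\binom{n-2}{k-2}$.
\end{lem}

\begin{proof}
By \eqref{eq:numbers}, the first $\dim C$ $k$-subsets of $[n-2]$ all contain
$\{1,2\}$. Since $D(n-4;k-2,k-2)$ is regular, Theorem~\ref{thm:KK} gives
$\nu_{k-2}(C)\ge\dim C$.
\end{proof}

\begin{lem}\label{lem:KKequality}
Let $\dim Y=n-1$. Suppose that $B\subseteq\La^kY$ has dimension $b$ and
$\nu_{k-1}(B)=\nu_{k-1}(b)$.
\begin{enumerate}
\item[\rm(i)] If $b=\gamma_u$ with $2\le u\le k$, then $B=\theta\La^{k-u}Y$
for a decomposable $u$-form $\theta$.
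\item[\rm(ii)] If $b=2$ and $k\ge4$, then $B=\alpha\spn{y_1,y_2}$ for a
decomposable $(k-1)$-form $\alpha$ and vectors $y_1,y_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $p=n-k-1\ge k$. The subspace $BY\subseteq\La^{k+1}Y$ has dimension
$\nu_{p-1}(B)$, and $\nu_{k-1}(BY)=\nu_{k-1}(B)$ by \eqref{eq:faithful}. In
the two cases, $\nu_{p-1}(b)+1$ has the expansion
\[
\binom{n-u-1}{p-1}+\binom{p-2}{p-2}
\qquad\text{or}\qquad
\binom p{p-1}+\binom{p-1}{p-2}+\binom{p-3}{p-3}.
\]
If $\nu_{p-1}(B)>\nu_{p-1}(b)$, then Theorem~\ref{thm:KK} applied to $BY$
makes $\nu_{k-1}(B)$ exceed $\nu_{k-1}(b)$ by at least $\binom{p-2}{k-2}$ or
$\binom{p-3}{k-3}$, respectively. Both numbers are positive. Hence
$\nu_{p-1}(B)=\nu_{p-1}(b)$, and persistence gives $\nu_1(B)=\nu_1(b)$.

So $B$ is annihilated by $u$ independent vectors in (i), and by $k-1$
independent vectors in (ii). Their product divides every member of $B$, and
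comparing dimensions finishes the proof.
\end{proof}

\subsection{The annihilator of a single form}

Write $\nu_j(\omega)$ for $\nu_j(\spn\omega)$. This is the rank of
multiplication by $\omega$ on $\La^jY$, and $\nu_j(\omega)=\nu_{p-j}(\omega)$.

\begin{lem}\label{lem:single}
Let $\dim Y=m+p$ and $1\le j\le p-1$. If $\omega\in\La^mY$ is not
decomposable, then
\[
\nu_j(\omega)\ge\binom pj+2\binom{p-2}{j-1}.
\]
Equality holds if and only if
$\omega=\alpha(y_1y_2+\cdots+y_{2r-1}y_{2r})$, where $\alpha$ is a
decomposable $(m-2)$-form, $\alpha y_1\cdots y_{2r}\ne0$, and either $r=2$
or $j\in\{1,p-1\}$.
\end{lem}

\begin{proof}
Let $S(\omega)\subseteq Y^*$ be the space of functionals that vanish on
$\{y\in Y:y\omega=0\}$. Its dimension is $\nu_1(\omega)$. For a nonzero form
this is $p$ in the decomposable case and at least $p+2$ otherwise, since an
$m$-form with $m-1$ independent linear factors is decomposable.

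We first prove the inequality, and that equality implies
$\nu_1(\omega)=p+2$. These are statements about ranks, so we may assume that
the field is infinite. We use the following observation.

\smallskip
\noindent\emph{Claim.} Suppose that $p\ge3$, that $\dim S(y\omega)=\ell\ge2$
for generic $y$, and that $\dim S(yy'\omega)\ge\ell-1$ for generic $y,y'$.
Then $\dim S(\omega)\le\ell+1$.

\smallskip
Put $S_y=S(y\omega)$. Then $S_y\subseteq y^\perp$ and
$S(yy'\omega)\subseteq S_y\cap S_{y'}$. Comparing dimensions gives
$S_y\cap S_{y'}=S_{y'}\cap y^\perp$ for generic $y,y'$. Fix generic $a,b$,
so that $\dim(S_a\cap S_b)=\ell-1$. For generic $y$, the space $S_y$
contains $(S_a\cap y^\perp)+(S_b\cap y^\perp)$, whose dimension is
$2(\ell-1)-(\ell-2)=\ell$. Thus $S_y\subseteq S_a+S_b$. By
\eqref{eq:faithful}, a vector annihilating $y\omega$ for generic $y$
annihilates $\omega$. Therefore $S(\omega)\subseteq S_a+S_b$, which proves
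the claim.

\smallskip
Taking $\ell=p-1$ in the claim, we see that if $p\ge3$ and $\omega$ is not
decomposable, then neither is $y\omega$ for generic $y$.

We now use induction on $p$. For $j\in\{1,p-1\}$ the assertion is
$\nu_1(\omega)\ge p+2$. Let $2\le j\le p-2$, and let $y$ be generic.
Multiplication by $y$ maps $\omega\La^jY$ onto $y\omega\La^jY$ and kills the
subspace $y\omega\La^{j-1}Y$. Hence
\[
\nu_j(\omega)\ge\nu_j(y\omega)+\nu_{j-1}(y\omega),
\]
and the inequality follows by induction and Pascal's identity. If equality
holds, induction gives $\nu_1(y\omega)=p+1$. Since $p\ge4$, the form
$yy'\omega$ is not decomposable for generic $y,y'$, so
$\nu_1(yy'\omega)\ge p$. The claim with $\ell=p+1$ gives
$\nu_1(\omega)=p+2$.

Return to the original field. If $\nu_1(\omega)=p+2$, then $\omega$ has
$m-2$ independent linear factors. So $\omega=\alpha\beta_r$, where
$\beta_r=y_1y_2+\cdots+y_{2r-1}y_{2r}$ and $r\ge2$. Moreover,
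$\nu_j(\omega)$ is the rank in degree $j$ of multiplication by $\beta_r$ on
a space of dimension $p+2$. This rank is $p+2$ for $j\in\{1,p-1\}$. For
$r=2$ and $r=3$, the generating polynomials of the ranks are
\[
(1+4z+z^2)(1+z)^{p-2}
\qquad\text{and}\qquad
(1+6z+15z^2+6z^3+z^4)(1+z)^{p-4}.
\]
The first gives equality for all $j$. The second exceeds the first by
$5z^2(1+z)^{p-4}$, so the inequality is strict for $r=3$ and
$2\le j\le p-2$. For $r>3$, grade by the degree in $y_7,\ldots,y_{2r}$.
Multiplication by $\beta_r$ is then block triangular, with multiplication by
$\beta_3$ on the diagonal, so its rank is at least as large.
\end{proof}

\section{Connectivity and Inverse Splitting}

We now solve \eqref{eq:T} in the cases that we need.

\begin{lem}[Connectivity]\label{lem:conn}
Let $j\ge1$, $i\ge0$ and $\dim Z>2j+i$. Suppose that the linear maps
$P,Q\colon\La^jZ\to\La^{i+j}Z$ satisfy
\[
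(Px)x'=(-1)^j(Qx')x\qquad(x,x'\in\La^jZ).
\]
Then there is $\eta\in\La^iZ$ such that $Px=Qx=\eta x$ for all $x$.
\end{lem}

\begin{proof}
Fix a basis $z_1,z_2,\ldots$ of $Z$. Take $x=z_I$ and multiply the identity
by $z_a$, where $a\in I$. This gives $z_a(Pz_I)\La^jZ=0$, so $z_aPz_I=0$ by
\eqref{eq:faithful}. Hence $z_I$ divides $Pz_I$, and in the same way it
divides $Qz_I$. Write
\[
Pz_I=\sum_Ep_E(I)z_Ez_I,\qquad Qz_I=\sum_Eq_E(I)z_Ez_I,
\]
where $E$ runs over the $i$-sets disjoint from $I$. The identity says that
$p_E(I)=q_E(I')$ whenever $E,I,I'$ are pairwise disjoint. For fixed $E$,
these equations correspond to the edges of the connected graph
$D(\dim Z-i;j,j)$. So all the numbers $p_E(I)$ and $q_E(I)$ have one value
$c_E$. Take $\eta=\sum_Ec_Ez_E$.
\end{proof}

\begin{lem}\label{lem:type}
Let $L\subseteq\La^k$ be self-annihilating and $2\le u\le k$. If
$\dim L\ge h_u$ and $d_L(v)=\gamma_u$ for some $v$, then $L$ has type $H_u$.
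\end{lem}

\begin{proof}
Take the sections at $v$. Equality holds throughout \eqref{eq:Phi}. By
Lemma~\ref{lem:KKequality}, we can write $Y=X\oplus Z$ with $\dim X=u$ and
$\La^uX=\spn\theta$, so that
\[
L_0=\theta\La^{k-u}Z,\qquad L_1=X\La^{k-2}Y .
\]
Choose $T$ with values in $\La^{k-1}Z$. If $u=k$, then
$\varphi=\theta+vT\theta$ belongs to $L$, so $\varphi^2=0$ and
$L=L(v,\spn\varphi)$.

Let $u<k$, and put $Px=T(\theta x)$ for $x\in\La^{k-u}Z$. Equation
\eqref{eq:T} becomes
\[
(Px)x'=(-1)^{k+1}(Px')x .
\]
Apply Lemma~\ref{lem:conn} with $j=k-u$, $i=u-1$ and $Q=(-1)^{u+1}P$. This
is allowed because $\dim Z=n-u-1>2k-u-1$. We get $Px=\eta x$, and $P=0$ if
$u$ is even, in which case we take $\eta=0$. Thus $\varphi=\theta+v\eta$ has
square zero, and $L\subseteq L(v,\varphi\La^{k-u})$. The dimensions agree.
\end{proof}

Together with \eqref{eq:Phi} and Lemma~\ref{lem:Phi}(i), this gives the
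following.

\begin{cor}[Gap]\label{cor:gap}
Let $L\subseteq\La^k$ be self-annihilating with $\dim L\ge h_3$, and suppose
that $d_L(v)\le\gamma_2+\gamma_3$. Then either $d_L(v)\le\gamma_3$, or
$d_L(v)=\gamma_2$ and $L$ has type $H_2$.
\end{cor}

The second alternative is preserved when a splitting is reversed.

\begin{lem}[Inverse splitting]\label{lem:rigid}
If $L$ is self-annihilating and $L^f$ has type $H_2$, then $L$ has type
$H_2$.
\end{lem}

\begin{proof}
Write $L^f=(\La^2U)\La^{k-2}$ with $\dim U=3$. By \eqref{eq:faithful}, the
$2$-forms annihilating $L^f$ are those annihilating $\La^2U$, and these form
$\La^2U$ itself. Since $L^f$ is graded by the degree in $f$, so is this
annihilator:
\[
\La^2U=(\La^2U\cap\La^2Y)\oplus(\La^2U\cap fY).
\]
If the last summand is nonzero, then $f\in U$. In this case
$d_L(f)=d_{L^f}(f)=\gamma_2$, and Lemma~\ref{lem:type} applies.

Otherwise $Y=U\oplus Z$, where $\dim Z=n-4\ge2k-3$. Choose a basis
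$u_1,u_2,u_3$ of $U$, and put
\[
\alpha_1=u_2u_3,\qquad\alpha_2=u_3u_1,\qquad\alpha_3=u_1u_2,\qquad
\omega=u_1u_2u_3 .
\]
Both sections are spanned by the monomials having at least two factors in
$U$. We may therefore take $T$ with values in
$\La^{k-1}Z\oplus U\La^{k-2}Z$. Accordingly, write
\[
T(\alpha_ax)=T_ax+\sum_{b=1}^3u_bT_{ab}x\qquad(x\in\La^{k-2}Z).
\]
For the pair $\alpha_ax,\alpha_bx'$, equation \eqref{eq:T} reads
\[
\alpha_b(T_ax)x'+\omega(T_{ab}x)x'
+(-1)^k\bigl(\alpha_a(T_bx')x+\omega(T_{ba}x')x\bigr)=0 .
\]
When $a\ne b$, the coefficient of $\alpha_b$ and \eqref{eq:faithful} give
$T_a=0$. To the coefficient of $\omega$ we apply Lemma~\ref{lem:conn} with
$j=k-2$ and $i=0$. It shows that $T_{ab}$ is a scalar $t_{ab}$, with
$t_{ab}=-t_{ba}$ for all $a,b$.

Next let $z\in\La^{k-3}Z$. Since $T_b=0$, equation \eqref{eq:T} for the pair
$\omega z,\alpha_bx'$ gives $T(\omega z)\alpha_bx'=0$ for all $b$ and $x'$.
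Hence $T(\omega z)=0$, again by \eqref{eq:faithful}.

Let $U'$ be spanned by
\[
u_1'=u_1+t_{32}f,\qquad u_2'=u_2+t_{13}f,\qquad u_3'=u_3+t_{21}f,
\]
and form $\alpha_a'$ and $\omega'$ from these vectors as before. Then
\[
\alpha_a'=\alpha_a+f\sum_bt_{ab}u_b,\qquad f\alpha_a'=f\alpha_a,\qquad
\omega'-\omega\in f\La^2U .
\]
The subspace $L$ is spanned by the forms $\alpha_a'x$, the forms $\omega z$,
and $fL_1$. All of these lie in $(\La^2U')\La^{k-2}$, which has the same
dimension as $L$.
\end{proof}

\section{Reduction to Small Diversity}

\subsection{Subspaces annihilated by a decomposable two-form}

\begin{prop}\label{prop:plane}
Let $\Pi=\spn{e,f}$ be a plane in $V$. Suppose that $K\subseteq\La^k$ is
self-annihilating, contains $ef\La^{k-2}$, and has dimension at least $h_3$.
Then $d_K(v)\le\gamma_2$ for some nonzero $v\in\Pi$.
\end{prop}

\begin{proof}
By \eqref{eq:faithful} we have $efK=0$, so $K\subseteq\Pi\La^{k-1}$. Extend
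$e,f$ to a basis by $w_1,\ldots,w_{n-2}$, and split at these $n-2$ vectors
in turn. Every subspace in the sequence satisfies the hypotheses. We prove
the conclusion for the last one, and then show that it passes back through
each step.

\smallskip
\noindent\textbf{Step 1:} the last subspace. It has the form
\[
K=ef\La^{k-2}\oplus\bigoplus_{R\in\binom{[n-2]}{k-1}}P_Rw_R,
\]
where each $P_R$ is a subspace of $\Pi$, and $P_RP_{R'}=0$ whenever
$R\cap R'=\emptyset$. For a set $\Sigma$ of lines through the origin in
$\Pi$, with complement $\Sigma^c$, put
\[
\mathcal A(\Sigma)=\{R:P_R=\Pi\text{ or }P_R\in\Sigma\}.
\]
The families $\mathcal A(\Sigma)$ and $\mathcal A(\Sigma^c)$ are
cross-intersecting, and \eqref{eq:numbers} gives
\begin{equation}\label{eq:sum}
|\mathcal A(\Sigma)|+|\mathcal A(\Sigma^c)|
=\dim K-\binom{n-2}{k-2}\ge2\gamma_2 .
\end{equation}
Hence
\[
ef\La^{k-2}+\spn{ew_R:R\in\mathcal A(\Sigma)}
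+\spn{fw_R:R\in\mathcal A(\Sigma^c)}
\]
is self-annihilating and has the same dimension as $K$. Its product with $f$
has dimension $|\mathcal A(\Sigma)|$. By Corollary~\ref{cor:gap},
\begin{equation}\label{eq:jump}
|\mathcal A(\Sigma)|<\gamma_2\quad\Longrightarrow\quad
|\mathcal A(\Sigma)|\le\gamma_3 .
\end{equation}

For $\Sigma=\{\spn v\}$ we have $d_K(v)=|\mathcal A(\Sigma^c)|$. Suppose
that this exceeds $\gamma_2$ for every nonzero $v\in\Pi$. The number
$\gamma_2$ is the size of a star in $\binom{[n-2]}{k-1}$. By the
Kruskal--Katona theorem, if one of two cross-intersecting families there has
at least $\gamma_2$ members, then the other has at most $\gamma_2$. So
$|\mathcal A(\{\spn v\})|<\gamma_2$, and \eqref{eq:jump} improves this to
$|\mathcal A(\{\spn v\})|\le\gamma_3$.

Start with a single line in $\Sigma$, and add one at a time the finitely
many lines that occur among the $P_R$. If $|\mathcal A(\Sigma)|\le\gamma_3$
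before an addition, then afterwards
$|\mathcal A(\Sigma)|\le2\gamma_3<\gamma_2$, and \eqref{eq:jump} restores
the bound $\gamma_3$. At the end,
$\mathcal A(\Sigma^c)\subseteq\mathcal A(\Sigma)$ and
$|\mathcal A(\Sigma)|\le\gamma_3$. This contradicts \eqref{eq:sum}.

\smallskip
\noindent\textbf{Step 2:} reversing a splitting. Let $w$ be one of the
$w_i$, and suppose that $d_{K^w}(v)\le\gamma_2$ for a nonzero $v\in\Pi$.

If $K^w$ has type $H_2$, then Lemma~\ref{lem:rigid} gives
$K=(\La^2U)\La^{k-2}$ with $\dim U=3$. From $efK=0$ we get $ef\La^2U=0$. So
$\Pi$ meets every plane of $U$ nontrivially, which means that
$\Pi\subseteq U$. Thus $d_K(v)=\gamma_2$.

Otherwise Corollary~\ref{cor:gap} and Lemma~\ref{lem:split} give
$\dim vwK\le d_{K^w}(v)\le\gamma_3$. Since $vK\subseteq ef\La^{k-1}$, the
kernel of multiplication by $w$ on $vK$ lies in $efw\La^{k-2}$, a space of
dimension $\gamma_2$. Therefore $d_K(v)\le\gamma_2+\gamma_3$, and
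Corollary~\ref{cor:gap} gives $d_K(v)\le\gamma_2$.
\end{proof}

\subsection{The general case}

\begin{prop}[Structural alternative]\label{prop:structure}
If $L\subseteq\La^k$ is self-annihilating and $\dim L\ge h_3$, then either
$\gamma(L)\le\gamma_3$ or $L$ has type $H_2$.
\end{prop}

\begin{proof}
Suppose first that $L$ is the monomial subspace of a family $\mathcal F$. By
Theorem~\ref{thm:Frankl}, either $\mathcal F$ is isomorphic to
$\mathcal H_2$ or $\mathcal H_3$, or some point $i$ has degree greater than
$h_3-\gamma_3$. The conclusion is clear in the first two cases. In the last
case $d_L(e_i)<\gamma_3$, since otherwise Theorem~\ref{thm:KK} would bound
the degree of $i$ by
$\binom{n-1}{k-1}-\nu_{k-1}(\gamma_3)=h_3-\gamma_3$.

Every subspace becomes monomial after $n$ splittings. It therefore suffices
to deduce the conclusion for $L$ from the conclusion for $L^f$. By
Lemma~\ref{lem:rigid}, we may assume that $\gamma(L^f)\le\gamma_3$.
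Lemma~\ref{lem:split} then shows that either $d_L(f)\le\gamma_3$, and we are
done, or there is a nonzero $e\in Y$ with
\[
c:=\dim efL\le\gamma_3 .
\]

Put $\Pi=\spn{e,f}$ and write $V=\Pi\oplus W$. Let $C\subseteq\La^kW$ be the
projection of $L$ along $\Pi\La^{k-1}$, and let
\[
A=\{a\in\La^{k-2}W:efa\in L\}.
\]
Then $\dim C=c$ and $AC=0$. The subspace
\[
K=(L\cap\Pi\La^{k-1})+ef\La^{k-2}
\]
is self-annihilating, and Lemma~\ref{lem:outer} gives
\[
\dim K=\dim L-c+\binom{n-2}{k-2}-\dim A\ge\dim L\ge h_3 .
\]
By Proposition~\ref{prop:plane}, some nonzero $v\in\Pi$ has
$d_K(v)\le\gamma_2$. Since $L\cap K$ has codimension $c$ in $L$,
\[
d_L(v)\le d_K(v)+c\le\gamma_2+\gamma_3 .
\]
Corollary~\ref{cor:gap} completes the proof.
\end{proof}

\section{Proof of the Main Results}

The following inequality will verify that our constructions satisfy the
hypotheses of the theorems. If $v,w$ are independent, a form divisible by
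both lies in $vw\La^{k-2}$. So whenever $\dim L\ge h_3$,
\begin{equation}\label{eq:two}
d_L(v)+d_L(w)\ge\dim L-\binom{n-2}{k-2}\ge2\gamma_2 .
\end{equation}

\subsection{The largest dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\gamma(L)\ge\gamma_u$ and $\dim L\ge h_u$, and apply
Proposition~\ref{prop:structure}. If $L$ has type $H_2$, then $\dim L=h_3$,
so $u=3$. Otherwise $\gamma_u\le\gamma(L)\le\gamma_3$. By \eqref{eq:Phi} we
have $\Phi(\gamma(L))\ge h_u$, so Lemma~\ref{lem:Phi}(ii) forces
$\gamma(L)=\gamma_u$. By Lemma~\ref{lem:type}, $L$ has type $H_u$, and its
dimension is $h_u$.

Conversely, for $2\le u\le k$, a subspace $L$ of type $H_u$ has dimension
$h_u$ and satisfies $d_L(v)=\gamma_u\le\gamma_2$ for its defining vector
$v$. By \eqref{eq:two}, its diversity is exactly $\gamma_u$.
\end{proof}

\subsection{The second largest dimension}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
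Put $M=\max\{g(n,k),s(n,k)\}$, and suppose that $\dim L\ge M$. By
Lemma~\ref{lem:Phi}(iii) and \eqref{eq:compare}, we have $M\ge h_3$, with
equality exactly when $k=4$. Apply Proposition~\ref{prop:structure}. If $L$
has type $H_2$, we are in case (iv). Otherwise choose $v$ with
$1\le d_L(v)\le\gamma_3$, and let $L_0$ be the first section at $v$. Choose
a complement $B$ of $L\cap v\La^{k-1}$ in $L$. Then $L\subseteq L(v,B)$.

\smallskip
\noindent\textbf{Case 1:} $d_L(v)\ge3$. By \eqref{eq:Phi} and
Lemma~\ref{lem:Phi}(iii), we must have $k=4$ and $d_L(v)=\gamma_3$.
Lemma~\ref{lem:type} shows that $L$ has type $H_3$, as in (iv).

\smallskip
\noindent\textbf{Case 2:} $d_L(v)=2$. Here $\dim L\le\Phi(2)=g(n,k)$. So
$M=g(n,k)$, and equality holds throughout \eqref{eq:Phi}. Thus $L=L(v,B)$,
and Lemma~\ref{lem:KKequality}(ii) shows that $L$ has type $J$. By
\eqref{eq:compare}, this is case (i).

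\smallskip
\noindent\textbf{Case 3:} $d_L(v)=1$. Write $L_0=\spn\omega$. If $\omega$
were decomposable, then $L(v,B)$ would have type $H_k$, contrary to the
hypothesis. So Lemma~\ref{lem:single} applies with $m=k$, $p=n-k-1$ and
$j=k-1$, and \eqref{eq:Phi} gives $\dim L\le s(n,k)$. Hence $M=s(n,k)$,
which means that $n\le3k-3$. Also $L=L(v,B)$, and equality holds in
Lemma~\ref{lem:single}. We have $j>1$, and $j=p-1$ exactly when $n=2k+1$.
This gives (ii) or (iii).

\smallskip
In every case $\dim L=M$, which proves the bound.

Conversely, each listed subspace $L$ has dimension $M$ in the stated range,
by \eqref{eq:compare} and Lemma~\ref{lem:single}. Let $v$ be its defining
vector. Then $1\le d_L(v)\le\gamma_2$, and \eqref{eq:two} gives
$d_L(w)\ge\gamma_2>1$ for all $w\notin\spn v$. So $L$ is nontrivial. If $L$
lay in a subspace of type $H_k$, the defining vector of that subspace would
be a multiple of $v$, and $vL$ would be spanned by one decomposable form.
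This is false for each of the listed types.
\end{proof}

\end{document}
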